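\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\cO{\mathcal{O}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\SB}{\mathbf{SB}}
\DeclareMathOperator{\BB}{\mathbf{B}_{+}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The augmented base locus via one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14C20; Secondary 14A15.}


\begin{abstract}
We give a short proof that the augmented base locus of a nef line bundle $L$ on a
projective scheme is the union of the subvarieties on which $L$ is not big. The proof is
the same in every characteristic. In place of the Frobenius morphism and the vanishing
theorems of Kawamata--Viehweg and Fujita, it uses a degree computation on curves in a
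single blow-up.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a line bundle on a scheme $X$ projective over a field. We write $\Bs(L)$ for
the set of common zeros of the global sections of $L$, and
$\SB(L)=\bigcap_{j\geq 1}\Bs(L^j)$ for the stable base locus. Given an ample line bundle
$A$, the \emph{augmented base locus} of $L$ is
$$\BB(L):=\bigcap_{n\geq 1}\SB(L^n\otimes A^{-1}).$$
This closed set does not depend on $A$, and it equals $\SB(L^n\otimes A^{-1})$ for
$n\gg 0$ (see \cite[\S 1]{ELMNP} and \cite[\S 2]{CMM}). The \emph{exceptional locus}
$L^{\perp}$ is the union of the integral closed subschemes $V\subseteq X$ for which
$L\vert_V$ is not big. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{thm_main}
If $L$ is a nef line bundle on a projective scheme $X$ over a field, then
$\BB(L)=L^{\perp}$.
\end{theorem}

Nakamaye \cite{Nakamaye} proved this for smooth varieties in characteristic zero, by
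means of Kawamata--Viehweg vanishing. Cascini, M\textsuperscript{c}Kernan and
Musta\c{t}\u{a} \cite{CMM}, building on work of Keel \cite{Keel}, proved it for
projective schemes over an algebraically closed field of positive characteristic. Birkar
\cite{Birkar} then treated arbitrary fields, and also $\mathbf{R}$-divisors, which we do
not consider here. Stigant \cite{Stigant} and Ushiro \cite{Ushiro} adapted these methods
to schemes over a Noetherian base.

The proofs in \cite{CMM} and \cite{Birkar} proceed by Noetherian induction, and the
inductive step has two parts. First, estimates for the growth of cohomology produce a
section of $L^m\otimes A^{-1}$ that is nonzero on $X_{\rm red}$. Second, sections are
lifted to $X$ from the zero scheme of this section, or of a power of it. In \cite{CMM}
the lifting is done by Frobenius and Serre vanishing, after passing to $X_{\rm red}$, and
is followed by a gluing along components. In \cite{Birkar} both parts rest on Fujita's
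vanishing theorem.

We keep from these papers the idea of cutting $X$ down repeatedly by sections of the
bundles $L^m\otimes A^{-1}$, but we do not lift anything back. Instead, we cut until no
nonzero section is left and blow up the subscheme that remains. Its ideal comes with a
filtration, to which the following result applies.

\begin{theorem}\label{thm_main2}
Let $L$ and $A$ be line bundles on a projective scheme $X$ over a field, with $L$ nef and
$A$ ample. Let
$$0=I_0\subseteq I_1\subseteq\dots\subseteq I_r=I$$
be coherent ideals of $\cO_X$ such that each $I_i/I_{i-1}$ is a quotient of
$L^{-m_i}\otimes A$ for some $m_i\geq 1$. Let $\pi\colon Y\to X$ be the blow-up along
$I$, and let $m$ be a positive integer with $m\geq m_i$ for all $i$. Then
\begin{enumerate}
\item[i)] $\cO_Y(1)\otimes\pi^*L^m$ is ample;
\item[ii)] $\BB(L)$ is contained in the zero set of $I$.
\end{enumerate}
\end{theorem}

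Nothing is assumed here about the sections with which we cut: they may be zero-divisors,
or even nilpotent. This is why we need no growth estimates beyond Kodaira's lemma, no
reduction to reduced schemes, and no gluing.

The two steps in the proof of Theorem~\ref{thm_main2} have classical models. For i), we
use the argument showing that an extension of nef vector bundles is nef (see
\cite[Theorem~6.2.12]{positivity}, and \cite{FM} for nef coherent sheaves). The passage
from i) to ii) is familiar from the study of Seshadri constants along an ideal
\cite[\S 5.4]{positivity}. What appears to be new is the observation that, applied to the
filtration above, they yield Theorem~\ref{thm_main}.

Section~2 lists the standard facts that we use and proves one lemma. Both theorems are
proved in \S 3.

\section{Big line bundles and blow-ups}

All schemes are projective over a fixed field $k$, and may be reducible or non-reduced.
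Curves are integral, and irreducible components carry the reduced structure. A line
bundle is \emph{nef} if it has nonnegative degree on every curve. A line bundle $L$ on an
integral scheme $V$ is \emph{big} if there is $\gamma>0$ with
$h^0(V,L^m)\geq\gamma m^{\dim V}$ for $m\gg 0$. In particular, every line bundle on a
point is big.

We use the following three facts.

\begin{enumerate}
\item[1)] (Kodaira's lemma, \cite[Corollary~2.2.7]{positivity}.) If $L$ and $A$ are line
bundles on an integral scheme $V$, with $A$ ample, then $L$ is big if and only if
$H^0(V,L^m\otimes A^{-1})\neq 0$ for some $m\geq 1$.

\item[2)] (Kleiman \cite{Kleiman}; see \cite[Corollary~1.4.10]{positivity}.) The tensor
product of a nef line bundle and an ample line bundle is ample.

\item[3)] Let $\pi\colon Y=\operatorname{Proj}\bigoplus_{q\geq 0}I^q\to X$ be the blow-up
along a coherent ideal $I$. It is an isomorphism away from the zero set of $I$, and there
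is a canonical surjection $\pi^*I\to\cO_Y(1)$. The line bundle $\cO_Y(1)$ is $\pi$-ample;
hence if $A$ is ample on $X$, then $\cO_Y(1)\otimes\pi^*A^c$ is ample for $c\gg 0$, and
the same holds for any other $\pi$-ample line bundle in place of $\cO_Y(1)$
\cite[II, 4.6.13]{EGA}. The canonical map $I^q\to\pi_*\cO_Y(q)$ is an isomorphism for
$q\gg 0$ \cite[III, 2.3.1]{EGA}.
\end{enumerate}

Facts 1) and 2) are also used in \cite{CMM}. They are usually stated for $k$
algebraically closed, but the dimension count that proves 1) is valid over any field, and
nefness and ampleness are unaffected by passing to $\overline{k}$.

The next lemma is a weak substitute for \cite[Lemma~2.3]{CMM}. Since the section is
allowed to be nilpotent, we can find it in the annihilator of the ideal of a component.

\begin{lemma}\label{lem_section}
Let $L$ and $A$ be line bundles on a projective scheme $Z$, with $A$ ample. If $L$ is big
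on some irreducible component $V$ of $Z$, then $H^0(Z,L^m\otimes A^{-1})\neq 0$ for some
$m\geq 1$.
\end{lemma}

\begin{proof}
Let $J\subseteq\cO_Z$ be the annihilator of the ideal of $V$, so that $J$ is a coherent
$\cO_V$-module. Its stalk at the generic point $\eta$ of $V$ is the socle of the Artinian
local ring $\cO_{Z,\eta}$, hence is nonzero. As $A$ is ample, for some $c\geq 0$ there is
a section $u$ of $J\otimes A^c$ with $u_\eta\neq 0$. By 1), for some $m\geq 1$ there is a
nonzero section $v$ of $(L^m\otimes A^{-c-1})\vert_V$, and $v$ generates this line bundle
at $\eta$. Therefore $u\otimes v$ is a nonzero section of
$J\otimes L^m\otimes A^{-1}\subseteq L^m\otimes A^{-1}$.
\end{proof}

\section{Proofs of the main results}

We begin with the statement about the blow-up.

\begin{proof}[Proof of Theorem~\ref{thm_main2}]
We first show that
$$P:=\cO_Y(1)\otimes\pi^*(L^m\otimes A^{-1})$$
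is nef. Let $C\subseteq Y$ be a curve, let $f=\pi\vert_C\colon C\to X$, and put
$\cO_C(1)=\cO_Y(1)\vert_C$. Consider the compositions
$$f^*I_i\longrightarrow f^*I\longrightarrow\cO_C(1).$$
For $i=0$ this map is zero, and for $i=r$ it is surjective. Take the least $i$ for which
it is nonzero. Since $f^*$ is right exact, the map then factors through
$f^*(I_i/I_{i-1})$, which is a quotient of $f^*(L^{-m_i}\otimes A)$. We thus have a
nonzero map of line bundles $f^*(L^{-m_i}\otimes A)\to\cO_C(1)$ on $C$. It follows that
$$\deg(P\vert_C)=\deg\bigl(\cO_C(1)\otimes f^*(L^{m_i}\otimes A^{-1})\bigr)
+(m-m_i)\deg(f^*L)\geq 0,$$
the last term being nonnegative because $L$ is nef.

Put $H:=\cO_Y(1)\otimes\pi^*L^m=P\otimes\pi^*A$. As $P$ is $\pi$-ample, 3) gives
$c\geq 1$ such that $P\otimes\pi^*A^c$ is ample. Then
$$H^c=P^{c-1}\otimes(P\otimes\pi^*A^c)$$
is ample by 2). This proves i).

For $q\gg 0$, the line bundle $H^q\otimes\pi^*A^{-1}$ is globally generated by i), while
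3) and the projection formula give
$$H^0(Y,H^q\otimes\pi^*A^{-1})=H^0(X,I^q\otimes L^{mq}\otimes A^{-1})
\subseteq H^0(X,L^{mq}\otimes A^{-1}).$$
Over the complement of the zero set of $I$, the map $\pi$ is an isomorphism and
$I=\cO_X$, so these sections generate $L^{mq}\otimes A^{-1}$ there. Since
$\BB(L)\subseteq\Bs(L^{mq}\otimes A^{-1})$, we obtain ii).
\end{proof}

It remains to construct an ideal to which this applies.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix an ample line bundle $A$. If an integral closed subscheme $V$ is not contained in
$\BB(L)$, then for some $n,j\geq 1$ a section of $L^{nj}\otimes A^{-j}$ has nonzero
restriction to $V$, so $L\vert_V$ is big by 1). Hence $L^{\perp}\subseteq\BB(L)$.

For the opposite inclusion, start with $I_0=0$. Suppose that $I_{i-1}$ has been defined,
and that for some $m_i\geq 1$ there is a nonzero map
$$L^{-m_i}\otimes A\longrightarrow\cO_X/I_{i-1}.$$
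Define $I_i\supsetneq I_{i-1}$ by letting $I_i/I_{i-1}$ be its image. Because $X$ is
Noetherian, the process stops at some ideal $I=I_r$. If $Z$ is the subscheme defined by
$I$, this means that
$$H^0\bigl(Z,(L^m\otimes A^{-1})\vert_Z\bigr)=0\quad\text{for all }m\geq 1.$$
By Lemma~\ref{lem_section}, $L$ is big on no irreducible component of $Z$, so the support
of $Z$ lies in $L^{\perp}$. By Theorem~\ref{thm_main2}, this support contains $\BB(L)$.
Therefore $\BB(L)\subseteq L^{\perp}$.
\end{proof}

\begin{remark}
The proof shows that $L^{\perp}$ is the support of a closed subscheme $Z$ whose blow-up
makes $\pi^*L^m(-E)$ ample for $m\gg 0$, where $E$ is the exceptional divisor. Note that
the curve $C$ in the proof of Theorem~\ref{thm_main2} may lie in $E$. For this reason the
$I_i$ are pulled back as sheaves, rather than replaced by the ideals they generate in
$\cO_C$.
\end{remark}

\begin{remark}
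The key step of \cite{CMM}, namely \cite[Theorem~1.2]{CMM}, says that
$\BB(L)=\BB(L\vert_D)$ when $L$ is nef and $D$ is an effective Cartier divisor with
$L(-D)$ ample. In the present approach it is a consequence of Theorem~\ref{thm_main}: by
1), $L$ is big on every integral closed subscheme not contained in $D$, so
$L^{\perp}=(L\vert_D)^{\perp}$. On the other hand, our argument does not give Keel's
theorem on stable base loci, which is also reproved in \cite{CMM} and which fails in
characteristic zero \cite[\S 3]{Keel}.
\end{remark}

\end{document}
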